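\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\tp}{{\mathsf T}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Minimal weakly isotropic forms]{The dimensions of minimal weakly isotropic forms over real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a real field and $w(F)$ the supremum of the dimensions of the minimal weakly isotropic quadratic forms over $F$. We prove that $w(F)\le d+1$ if $F$ has transcendence degree $d\geq 1$ over $\Q$ or $\R$. In particular, every torsion form over a real function field of a curve over a number field is an orthogonal sum of binary torsion forms. We also prove that for every $n$ with $2\le n\le\infty$ there is a field whose $w$-invariant and Pythagoras number both equal $n$, and that $w(\R(X,Y,T))\ge3$. These results answer four questions of Archita and Becher on a problem that goes back to Arason and Pfister.
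\end{abstract}

\maketitle

Let $F$ be a real field and $\varphi$ a regular quadratic form over $F$. The form $\varphi$ is \emph{weakly isotropic} if some multiple $\varphi\perp\dots\perp\varphi$ is isotropic, and it is \emph{torsion} if some multiple is hyperbolic. A weakly isotropic form is \emph{minimal} if it has no proper weakly isotropic subform. Becher (\cite{Be}) introduced the invariant
\[
w(F)=\sup\{\dim\varphi\mid \varphi \text{ is a minimal weakly isotropic form over } F\}.
\]
A form is \emph{strongly balanced} if it is an orthogonal sum of binary torsion forms. In 1977 Arason and Pfister (\cite{AP}) studied the problem of finding the real fields over which all torsion forms are strongly balanced. These are the fields with $w(F)=2$ (\cite[Satz 4]{AP}, \cite[Corollary 2.5]{AB}).

Arason and Pfister proved that $w(k(X))=2$ for a real number field $k$ (\cite[Satz 5]{AP}). The case of finite extensions of $k(X)$ remained open. They also gave an example which shows that $w(\Q(X,Y))\ge3$. Let $p(F)$ denote the Pythagoras number of $F$. Becher proved that $w(F)\le\max(2,p(F))$, and that $w(F)\le 2^n$ if $I^{n+2}F$ is torsion free (\cite[Theorems 3.3 and 3.5]{Be}). Recently Archita and Becher (\cite{AB}) proved that $w(F)=2$ for every real function field in one variable over a hereditarily pythagorean field. They ask the following (\cite[Questions 2.9--2.12]{AB}).
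\begin{enumerate}
\item[(a)] Is there a field $F$ with $w(F)\ge3$ and $p(F)\le4$?
\item[(b)] Is there a field $F$ with $w(F)\ge3$ and $I^4F$ torsion free?
\item[(c)] Is there a field $F$ with $w(F)>3$?
\item[(d)] Is $w(F)\le 2$ for every field $F$ of transcendence degree $1$ over $\Q$?
\end{enumerate}

We show that all four answers are positive. Our first result is an upper bound (cf.\ \ref{main1}).

\begin{theorem}\label{A}
Let $d\ge1$ and let $F$ be a real field of transcendence degree at most $d$ over $\Q$ or over $\R$. Then $w(F)\le d+1$.
\end{theorem}

The case $d=1$ answers (d) (cf.\ \ref{curves}).

\begin{cor}
Let $F$ be the function field of a curve over a number field. If $F$ is real, then every torsion form over $F$ is strongly balanced.
\end{cor}

Our second result determines the possible values of $w$ and answers (a) and (c) (cf.\ \ref{main2}).

\begin{theorem}\label{B}
For every $n$ with $2\le n\le\infty$ there is a real field $F$ with $w(F)=p(F)=n$.
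\end{theorem}

Our third result shows that the linear growth in (\ref{A}) is the correct one. Part ii) answers (b) (cf.\ \ref{main3}, \ref{rational}).

\begin{theorem}\label{C}
i) For every subfield $k$ of $\R$ and every $d\ge1$, we have
\[
w(k(X_1,\dots,X_d))\ge 2^{\lfloor\log_2d\rfloor}.
\]
ii) $w(\R(X,Y,T))\ge3$.\\
iii) $w(\Q(X,Y,T))=4$.
\end{theorem}

Thus over $\Q$ the bound $d+1$ is attained for $d\le3$, and it is within $1$ of the truth whenever $d$ is a power of $2$. We do not determine the exact value of $w$ for all rational function fields.

The proofs use regular projective models, blown up until the form and its subspaces are defined at every point. The upper bound comes from a general position argument on the real locus, followed by Stone--Weierstrass approximation as in the theory of real holomorphy rings (\cite{Becker}). The lower bounds come from intersection numbers modulo $2$. Topological lower bounds in quadratic form theory go back to Dai, Lam and Peng (\cite{DLP}). The fields in (\ref{B}) are built by Merkurjev's method of towers of quadrics, as in Hoffmann's construction of fields with prescribed Pythagoras number (\cite{Ho}). Our use of the Noether--Lefschetz theorem in (\ref{C}) is in the spirit of Colliot-Th\'el\`ene's work on sums of squares (\cite{CT}).

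The paper is organized as follows. Basic facts are collected in \S\ref{prel}. In \S\ref{lgp} we construct weakly isotropic subspaces from data at the real points of a model. In \S\ref{traceless} we introduce a homological condition on forms given by traceless matrices, and give examples. In \S\ref{blowups} we show that this condition is preserved by blowups and by certain quadric fibrations, and that it forces minimality. The two examples in three variables are in \S\ref{three}. The main theorems are deduced in \S\ref{main}.

\section{Preliminaries}\label{prel}

We refer to \cite{Lam} for quadratic forms and to \cite{BCR} for real algebraic geometry. Forms and subforms are regular, but the restriction of a form to a subspace may be singular.

Let $F$ be a real field and $\varphi$ a form on an $F$-vector space $V$. We call a subspace $W\subset V$ \emph{weakly isotropic} if there are $v_1,\dots,v_s\in W$, not all zero, with $\sum\varphi(v_i)=0$. A subspace which is definite at some ordering of $F$ is not weakly isotropic.

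\begin{lemma}\label{hyperplane}
Let $\varphi$ be weakly isotropic. If no hyperplane of $V$ is weakly isotropic, then $\varphi$ is minimal. Conversely, if $\varphi$ is minimal and $\dim\varphi\ge3$, then no proper subspace of $V$ is weakly isotropic.
\end{lemma}

\begin{proof}
The first assertion is clear. Let $W\neq V$ be weakly isotropic. If $\varphi|_W$ is regular, then it is a proper weakly isotropic subform. Otherwise $\varphi$ is isotropic and contains a hyperbolic plane, which is a proper subform if $\dim\varphi\ge3$.
\end{proof}

\begin{lemma}[{\cite[Theorem 3.3]{Be}}]\label{wp}
We have $2\le w(F)\le\max(2,p(F))$.
\end{lemma}

\begin{proof}
The hyperbolic plane is minimal weakly isotropic. Let $\langle a_1,\dots,a_n\rangle$ be minimal weakly isotropic with $n\ge3$. Then $\sum a_it_i=0$ for sums of squares $t_i$, not all zero. If $p(F)$ is finite, write each $t_i$ as a sum of $p(F)$ squares. This gives $p(F)$ vectors which span a weakly isotropic subspace. By (\ref{hyperplane}), $n\le p(F)$.
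\end{proof}

\begin{lemma}\label{lift}
Let $A$ be a regular local ring with field of fractions $F$ and residue field $L$. Let $H$ be a symmetric matrix over $A$. If the reduction of $H$ is definite at some ordering of $L$, then $H$ is definite at some ordering of $F$.
\end{lemma}

\begin{proof}
A regular system of parameters gives a valuation ring of $F$ which dominates $A$ and has residue field $L$. By the Baer--Krull theorem (\cite[\S10.1]{BCR}), $F$ has an ordering at which every unit of $A$ has the sign of its residue. Apply this to the leading principal minors of $H$.
\end{proof}

Let $k=\Q$ or $\R$. Let $X$ be a smooth projective integral variety over $k$ with function field $F$. Then $X(\R)$ is a compact manifold of dimension $\dim X$, and it is nonempty if and only if $F$ is real. Suppose that this is the case. We write $\cA(X)$ for the ring of elements of $F$ which are regular at every point of $X(\R)$.

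\begin{lemma}\label{SW}
i) The functions in $\cA(X)$ are uniformly dense in the continuous real functions on $X(\R)$.\\
ii) An element of $\cA(X)$ which is positive on $X(\R)$ is a sum of squares in $F$.
\end{lemma}

\begin{proof}
Embed $X$ in a projective space with coordinates $x_i$. The functions $x_ix_j/\sum x_l^2$ lie in $\cA(X)$ and separate the points of $X(\R)$. Since $\Q$ is dense in $\R$, the Stone--Weierstrass theorem gives i).

An element $f\in F$ which is not a sum of squares is negative at some ordering of $F$. The field $k$ has only one ordering. So, by the Artin--Lang theorem (\cite[\S4.1]{BCR}), $f$ is defined and negative at some point of $X(\R)$. This gives ii).
\end{proof}

We use two theorems of Hironaka (\cite{Hi}), valid in characteristic zero. A projective integral variety has a smooth projective resolution which is an isomorphism over the smooth locus. A rational map from a smooth projective variety to a projective variety becomes a morphism after a sequence of blowups along smooth centres.

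\section{A local-global principle for weakly isotropic subspaces}\label{lgp}

Let $X$ be a smooth projective integral variety over $\Q$ or $\R$ with real function field $F$. We call a real symmetric matrix \emph{indefinite} if it has a positive and a negative eigenvalue. It may be singular. In this section we show that a Gram matrix which is indefinite at every real point of $X$ comes from a weakly isotropic subspace. We then produce such matrices of size $\dim X+1$.

\begin{prop}\label{local-global}
Let $H$ be a symmetric $r\times r$ matrix over $F$. Suppose that for every $x\in X(\R)$ there is $\lambda\in F^*$ such that $\lambda H$ is regular at $x$ and $(\lambda H)(x)$ is indefinite. Then there are vectors $z_1,\dots,z_s$ which span $F^r$ and satisfy $\sum z_j^\tp Hz_j=0$.
\end{prop}

\begin{proof}
Consider the linear endomorphism
\[
\Pi(P)=P-\frac{\tr(PH)}{\tr(H^2)}\,H
\]
of the space of symmetric $r\times r$ matrices. It does not change if $H$ is replaced by $\lambda H$. The square of a nonzero real symmetric matrix has positive trace. Hence the coefficients of $\Pi$ lie in $\cA(X)$. Write $\Pi_x$ for its value at $x\in X(\R)$.

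Since $(\lambda H)(x)$ is indefinite, there is a positive definite real matrix $P_x$ with $\tr(P_x\,(\lambda H)(x))=0$. Then $\Pi_x(P_x)=P_x$, so $\Pi_y(P_x)$ is positive definite for all $y$ near $x$. Using a partition of unity, we get a continuous symmetric matrix $P$ on $X(\R)$ such that $\Pi_y(P(y))$ is positive definite for all $y$. By compactness and (\ref{SW}), we may assume that $P$ has entries in $\cA(X)$.

Let $Q=\Pi(P)$. By (\ref{SW}), the leading principal minors of $Q$ are nonzero sums of squares in $F$. Hence $Q=\sum d_iu_iu_i^\tp$, where the $u_i$ form a basis of $F^r$ and the $d_i$ are nonzero sums of squares. Thus $Q=\sum z_jz_j^\tp$ for vectors $z_j$ which span $F^r$. Finally $\sum z_j^\tp Hz_j=\tr(QH)=0$.
\end{proof}

Let $S$ be a nonzero real symmetric $N\times N$ matrix of trace zero. Write $S=S_+-S_-$, where $S_+$ and $S_-$ are positive semidefinite and $S_+S_-=0$. Both are nonzero, and they depend continuously and semialgebraically on $S$. For a real $N\times r$ matrix $u$, put
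\[
A_\pm(S,u)=u^\tp S_\pm^3\,u.
\]
Let $B_S\subset\R^{N\times r}$ be the set of all $u$ for which $A_+(S,u)$ and $A_-(S,u)$ are linearly dependent. Note that $B_{-S}=B_S$.

\begin{lemma}\label{codim}
Let $r\ge2$. The semialgebraic set $B_S$ has codimension at least $r-1$. If $S$ has rank at least $3$, then $B_S$ has codimension at least $r$.
\end{lemma}

\begin{proof}
Let $p$ and $q$ be the ranks of $S_+$ and $S_-$. We may assume that $p\ge q\ge1$. If $S$ has rank at least $3$, then $p\ge2$. Choose orthonormal bases of the images of $S_+$ and $S_-$. Then
\[
u\longmapsto(a,b)=(S_+^{3/2}u,\;S_-^{3/2}u)
\]
is a linear surjection onto $\R^{p\times r}\times\R^{q\times r}$, and $A_+=a^\tp a$, $A_-=b^\tp b$. Each of the conditions $a=0$ and $b=0$ has codimension at least $r$.

Fix $b\ne0$, of rank $\rho$. For $\lambda>0$, the set of all $a$ with $a^\tp a=\lambda b^\tp b$ is a Stiefel manifold of dimension $p\rho-\rho(\rho+1)/2$. The union of these sets over all $\lambda$ has codimension at least
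\[
c=p(r-\rho)+\rho(\rho+1)/2-1
\]
in $\R^{p\times r}$. If $\rho\ge2$, then $c\ge(r-\rho)+\rho=r$. If $\rho=1$, then $c=p(r-1)$. This is at least $r-1$, and it is at least $r$ when $p\ge2$.
\end{proof}

\begin{prop}\label{compress}
Let $d\ge1$ and suppose that $\dim X\le d$. Let $G$ be a symmetric $N\times N$ matrix over $F$ of trace zero and of rank at least $3$. Suppose that the entries of $G$ define a morphism from $X$ to a projective space. Then there is an $N\times(d+1)$ matrix $Y$ over $F$ such that $H=Y^\tp GY$ satisfies the hypothesis of (\ref{local-global}).
\end{prop}

\begin{proof}
Put $r=d+1$. For $x\in X(\R)$, choose $\lambda\in F^*$ such that $\lambda G$ is regular and nonzero at $x$. Let $S(x)$ be a real multiple of $(\lambda G)(x)$ with $\tr(S(x)^2)=1$. It is well defined up to sign, and locally the sign can be chosen so that $S(x)$ is continuous and semialgebraic.

The points where $S(x)$ has rank at most $2$ lie in a proper Zariski closed subset of $X$. So they form a set of dimension at most $d-1$. By (\ref{codim}), the semialgebraic set $\{(x,u)\mid u\in B_{S(x)}\}$ has dimension at most
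\[
\max\{\,d+Nr-r,\;\;(d-1)+Nr-(r-1)\,\}=Nr-1 .
\]
Hence there is $u\in\R^{N\times r}$ which lies in no $B_{S(x)}$. With this $u$ and $S=S(x)$, put
\[
y(x)=\frac{S_+u}{\sqrt{\tr A_+}}+\frac{S_-u}{\sqrt{\tr A_-}} .
\]
This expression is unchanged when $S$ is replaced by $-S$. So $y$ is a continuous map $X(\R)\to\R^{N\times r}$. We have
\[
y(x)^\tp S(x)\,y(x)=\frac{A_+}{\tr A_+}-\frac{A_-}{\tr A_-}.
\]
This matrix has trace zero, and it is nonzero by the choice of $u$. Hence it is indefinite. Indefiniteness is an open condition and $X(\R)$ is compact. So any matrix $Y$ over $\cA(X)$ which is close enough to $y$ has the required property. Such a matrix exists by (\ref{SW}).
\end{proof}

\section{Forms given by traceless matrices}\label{traceless}

In this section and the next, homology and cohomology have coefficients in $\Z/2$. Fix $n\ge2$ and put $m=n-1$. Let $P\simeq\PP^m(\R)$ be the manifold of hyperplanes of $\R^n$.

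Let $X$ be a smooth projective integral variety over $\R$ such that $X(\R)$ is nonempty and connected. Let $G$ be a symmetric $n\times n$ matrix over $\cA(X)$ with $\tr G=0$ and $\det G\ne0$. We call $(X,G)$ a \emph{pair}. The matrix $G$ defines a form $\varphi_G$ on $\R(X)^n$. Its values on the standard basis add up to zero, so $\varphi_G$ is weakly isotropic. Consider the open set
\[
D(X,G)=\{(x,U)\in X(\R)\times P\mid G(x)\text{ is positive definite on }U\}.
\]
Let $e_X\in H_m(X(\R)\times P)$ be the class of $\{x\}\times P$. It is nonzero and independent of $x$.

\begin{definition}
The pair $(X,G)$ is \emph{obstructed} if $e_X$ lies in the image of
\[
H_m(D(X,G))\longrightarrow H_m(X(\R)\times P).
\]
\end{definition}

We give two families of examples. For $U\in P$ with unit normal vector $\nu$, let
\[
J(U)=I_n-n\,\nu\nu^\tp .
\]
This matrix is symmetric, invertible and of trace zero. It is positive definite on $U$ and depends continuously on $U$.

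\begin{lemma}\label{extend}
Let $X$ be a smooth projective geometrically integral variety over $\Q$ with $X(\R)$ connected. Let $M\subset X(\R)$ be a nonempty closed submanifold of dimension $m$, not necessarily connected, and let $f:M\to P$ be continuous. Suppose that the graph of $f$ has class $e_X$. Then there is a matrix $G$ over $\Q(X)$ such that $(X_\R,G)$ is an obstructed pair.
\end{lemma}

\begin{proof}
By Tietze's theorem, $J\circ f$ extends to a continuous map from $X(\R)$ to the vector space of symmetric matrices of trace zero. By (\ref{SW}), we approximate this map by a symmetric matrix $G$ over $\cA(X)$ of trace zero. If the approximation is close enough, then for every $x\in M$ the matrix $G(x)$ is invertible and is positive definite on $f(x)$. Thus $\det G\ne0$ and the graph of $f$ lies in $D(X_\R,G)$.
\end{proof}

\begin{prop}\label{sphere}
For every $n\ge2$ there is an obstructed pair.
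\end{prop}

\begin{proof}
Embed $P$ in a sphere $S^N$ with $N>m$. Let $X$ be the projective quadric $x_0^2+\dots+x_N^2=x_{N+1}^2$, so that $X(\R)=S^N$. Let $M$ be the image of $P$ and $f:M\to P$ the inverse of the embedding. Since $N>m$, the projection $H_m(S^N\times P)\to H_m(P)$ is an isomorphism. Both $e_X$ and the class of the graph of $f$ map to the fundamental class of $P$. So they are equal, and (\ref{extend}) applies.
\end{proof}

When $n$ is a power of $2$, a variety of dimension $n$ is enough.

\begin{prop}\label{power}
Let $n=2^a$ with $a\geq 1$. Let $Y=\prod_{i=0}^{a-1}\PP^{2^i}$ and $X=Y\times\PP^1$. Then there is a matrix $G$ over $\Q(X)$ such that $(X_\R,G)$ is an obstructed pair.
\end{prop}

\begin{proof}
We have $\dim Y=m$ and
\[
H^*(Y(\R))=(\Z/2)[h_0,\dots,h_{a-1}]/(h_i^{2^i+1}).
\]
We first compute the power sums $\sigma_j=\sum_\lambda\lambda^j$ for $0\le j\le m$, where $\lambda=\sum\epsilon_ih_i$ runs over $H^1(Y(\R))$. This is the classical computation of the Moore determinant. If $j=\sum_{b\in B}2^b$ is the binary expansion of $j$, then
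\[
\lambda^j=\prod_{b\in B}\Big(\sum_i\epsilon_ih_i^{2^b}\Big).
\]
A monomial in the $\epsilon_i$ has sum zero over $(\Z/2)^a$ unless it involves all $a$ variables. Hence $\sigma_j=0$ for $j<m$. Moreover $\sigma_m=\sum_\tau\prod_bh_{\tau(b)}^{2^b}$, where $\tau$ runs over the permutations of $\{0,\dots,a-1\}$. Since $h_i^{2^b}=0$ for $b>i$, only the identity contributes. So $\sigma_m$ is the nonzero class of top degree.

Let $h$ generate $H^1(P)$. By cellular approximation, for each $\lambda$ there is a continuous map $f_\lambda:Y(\R)\to P$ with $f_\lambda^*h=\lambda$. Choose distinct points $t_\lambda\in\PP^1(\R)$. Let $M$ be the union of the submanifolds $Y(\R)\times\{t_\lambda\}$, and let $f:M\to P$ be given by the maps $f_\lambda$.

The group $H^m(X(\R)\times P)$ is spanned by the classes $\beta\times h^j$ with $\beta\in H^{m-j}(X(\R))$. The restriction $\beta'\in H^{m-j}(Y(\R))$ of $\beta$ to $Y(\R)\times\{t_\lambda\}$ does not depend on $\lambda$. So the value of $\beta\times h^j$ on the graph of $f$ is $\langle\beta'\sigma_j,[Y(\R)]\rangle$. This is $0$ for $j<m$, and it is $1$ for $j=m$ and $\beta=1$. These are also the values on $e_X$. Hence the graph has class $e_X$, and (\ref{extend}) applies.
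\end{proof}

\section{Behavior under blowups and quadric fibrations}\label{blowups}

Let $(X,G)$ be an obstructed pair. Put $F=\R(X)$ and $D=D(X,G)$. In this section we show that $\varphi_G$ is minimal, and that it remains minimal when a sum of squares is generically made a sum of $n$ squares.

\begin{lemma}\label{blowup}
i) If $X'\to X$ is a blowup along a smooth centre, then $(X',G)$ is an obstructed pair.\\
ii) $(X\times\PP^1,G)$ is an obstructed pair.
\end{lemma}

\begin{proof}
The map $X'(\R)\to X(\R)$ is proper and surjective, and its fibres are real projective spaces. So $X'(\R)$ is connected. Let $\pi:X'(\R)\times P\to X(\R)\times P$ be the induced map of manifolds, and let $N$ be their dimension. For an open set $O\subset X(\R)\times P$, Poincar\'e duality and pullback give a map
\[
H_m(O)\simeq H_c^{N-m}(O)\longrightarrow H_c^{N-m}(\pi^{-1}O)\simeq H_m(\pi^{-1}O).
\]
These maps are compatible with inclusions of open sets. Taking $O=O_0\times P$, where $O_0$ is a ball disjoint from the centre, we see that $e_X$ is sent to $e_{X'}$. Taking $O=D$, for which $\pi^{-1}O=D(X',G)$, we get i).

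For ii), push a cycle in $D$ forward along the inclusion $X\times\{0\}\subset X\times\PP^1$.
\end{proof}

\begin{prop}\label{minimal}
Every hyperplane $W\subset F^n$ is definite for $\varphi_G$ at some ordering of $F$. In particular, $\varphi_G$ is a minimal weakly isotropic form.
\end{prop}

\begin{proof}
The hyperplane $W$ gives a rational map $c$ from $X$ to the projective space of hyperplanes. By (\ref{blowup}), we may assume that $c$ is a morphism.

The graph $\Gamma$ of $c:X(\R)\to P$ is a closed submanifold of codimension $m$ in $X(\R)\times P$. It meets $\{x\}\times P$ transversally in one point. Hence the Poincar\'e dual class of $\Gamma$ takes the value $1$ on $e_X$. This class vanishes on the complement of $\Gamma$. Since $e_X$ comes from $H_m(D)$, the graph $\Gamma$ meets $D$.

So there is $x\in X(\R)$ such that $G(x)$ is positive definite on $c(x)$. The morphism $c$ defines a direct summand of $\OO_{X,x}^n$ with generic fibre $W$ and special fibre $c(x)$. Now apply (\ref{lift}) to its Gram matrix. The last assertion follows from (\ref{hyperplane}).
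\end{proof}

For a real field $E$ and a nonzero sum of squares $s\in E$, we write $E\{s\}$ for the function field of the geometrically integral affine quadric $z_1^2+\dots+z_n^2=s$ over $E$.

\begin{prop}\label{quadric}
Let $s\in F$ be a nonzero sum of squares. Then $F\{s\}$ has a smooth projective model $X'$ such that $(X',G)$ is an obstructed pair.
\end{prop}

\begin{proof}
Write $s=\sum f_j^2$. By (\ref{blowup}), we may assume that the $f_j$ generate an invertible fractional ideal on $X$. Let $O\subset X$ be a Zariski open set on which this ideal has a generator $g$. Then $s/g^2$ is regular on $O$ and positive on $O(\R)$. The hypersurfaces
\[
\zeta_1^2+\dots+\zeta_n^2=(s/g^2)\,\zeta_0^2\qquad\text{in }O\times\PP^n,
\]
where $\zeta_i/\zeta_0=z_i/g$, glue to a projective integral variety $Q\to X$ with function field $F\{s\}$. This variety is smooth at its real points, and $Q(\R)\to X(\R)$ is the unit sphere bundle of a vector bundle of rank $n$. Let $X'\to Q$ be a resolution which is an isomorphism over the smooth locus. Then $X'(\R)=Q(\R)$. This space is connected, since the fibre $S^m$ is connected.

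Put $D'=D(X',G)$. The map $X'(\R)\times P\to X(\R)\times P$ is an $S^m$-bundle, and $D'\to D$ is its restriction to $D$. The Gysin sequences give a commutative diagram with exact rows
\[
\begin{array}{ccccccc}
H_0(D)&\to&H_m(D')&\to&H_m(D)&\to&0\\
\downarrow&&\downarrow&&\downarrow&&\\
H_0(X(\R)\times P)&\to&H_m(X'(\R)\times P)&\to&H_m(X(\R)\times P)&\to&0.
\end{array}
\]
The class $e_{X'}$ maps to $e_X$, which comes from $H_m(D)$. The left vertical arrow is surjective, because $D$ is nonempty and $X(\R)\times P$ is connected. A diagram chase shows that $e_{X'}$ comes from $H_m(D')$.
\end{proof}

\section{Forms over rational function fields in three variables}\label{three}

In this section we construct minimal weakly isotropic forms of dimension $3$ over $\R(X,Y,T)$ and of dimension $4$ over $\Q(X,Y,T)$. In both cases a parity count specializes any given hyperplane to the following situation.

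\begin{lemma}\label{wall}
Let $L$ be a field with a discrete valuation $v$ whose residue field $\kappa$ is real. Let
\[
\psi=\langle u_1,u_2,\pi s_1,\dots,\pi s_t\rangle,
\]
where the $u_i$ and $s_j$ are units and $v(\pi)$ is odd. Suppose that $\langle\bar u_1,\bar u_2\rangle$ is anisotropic and that the $\bar s_j$ are sums of squares in $\kappa$. Then every hyperplane with an equation of the form $c_1z_1+c_2z_2=0$ is definite at some ordering of $L$.
\end{lemma}

\begin{proof}
The restriction of $\psi$ to the hyperplane is $\langle\beta,\pi s_1,\dots,\pi s_t\rangle$, where $\beta=u_1c_2^2+u_2c_1^2$. Since $\langle\bar u_1,\bar u_2\rangle$ is anisotropic, $\beta$ is nonzero and $v(\beta)$ is even. Thus $v(\pi\beta)$ is odd. By the Baer--Krull theorem, an ordering of $\kappa$ lifts to an ordering of $L$ with $\pi\beta>0$. The $s_j$ are positive at this ordering.
\end{proof}

We recall the Noether--Lefschetz theorem for double planes (\cite{Bu}). Let $e\ge3$. For all complex ternary forms $f$ of degree $2e$ outside a countable union of proper Zariski closed subsets, the double cover $y^2=f$ of $\PP^2_\C$ is smooth and has Picard number $1$.

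\begin{lemma}\label{NL}
For every $e\ge3$ there is a positive definite form $f\in\R[x_0,x_1,x_2]$ of degree $2e$ with the following property. For every irreducible real form $q_0$ of odd degree, $f$ is not a square in the field of fractions of $\R[x_0,x_1,x_2]/(q_0)$.
\end{lemma}

\begin{proof}
The positive definite forms make up a nonempty open set of real forms. By Baire's theorem, there is one such form $f$ whose double plane $S$ is smooth and has geometric Picard number $1$. Let $H$ be the pullback of a line. Since $H^2=2$, the class $H$ generates the group of divisors on $S_\C$ modulo numerical equivalence. So every curve on $S_\C$ has even intersection number with $H$.

Let $C$ be the plane curve $q_0=0$. It has odd degree, so it has a real point, and hence $f$ does not vanish on $C$. The field in the statement is a purely transcendental extension of $\R(C)$, generated by a linear form. If $f$ is a square in it, then there is a curve $C'\subset S$ which maps birationally onto $C$. Then $H\cdot C'=\deg C$ is odd, a contradiction.
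\end{proof}

\begin{prop}\label{R3}
Let $f$ and $g$ be as in (\ref{NL}), of degrees $6$ and $8$ respectively. Then
\[
\varphi=\langle-1,\;Tf(1,X,Y),\;(1-T)g(1,X,Y)\rangle
\]
is a minimal weakly isotropic form over $F=\R(X,Y,T)$.
\end{prop}

\begin{proof}
The elements $f(1,X,Y)^{-1}$ and $g(1,X,Y)^{-1}$ are sums of squares, and $-1+T+(1-T)=0$. So $\varphi$ is weakly isotropic. Let $W\subset F^3$ be a hyperplane. We show that $W$ is definite at some ordering.

Embed $F$ in $F'=\R(x_0,x_1,x_2,T)$ by $X=x_1/x_0$ and $Y=x_2/x_0$. It is enough to find such an ordering on $F'$. Divide the second and third coordinates by $x_0^3$ and $x_0^4$. Then $\varphi$ becomes $\langle-1,Tf,(1-T)g\rangle$, and $W$ has an equation
\[
C_1z_1+C_2z_2+C_3z_3=0.
\]
Here $C_1,C_2,C_3\in\R[x,T]$ have no common factor, and they are homogeneous in $x=(x_0,x_1,x_2)$ of degrees $\delta$, $\delta+3$ and $\delta+4$ for some integer $\delta$. (The zero polynomial is allowed in any degree.) One of $\delta+3$ and $\delta+4$ is odd. We treat the case where $\delta+3$ is odd. In the other case, exchange the roles of $(C_2,f,T)$ and $(C_3,g,1-T)$ in what follows.

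There is an irreducible $q\in\R[x,T]$ which divides $C_2$ and is homogeneous of odd degree in $x$. If $C_2=0$, we take $q=x_0$. Let $L$ be the field of fractions of $\R[x,T]/(q)$. The form $q(x,0)$ is nonzero and has odd degree. So it has an irreducible factor $q_0$ of odd degree and of odd multiplicity $\mu$.

Let $A$ be the local ring of $\R[x,T]/(q)$ at the prime ideal $(T,q_0)$. It is a one dimensional domain, and its residue field $\kappa_0$ is the field of fractions of $\R[x]/(q_0)$. By \cite[Example 1.2.3]{Fu},
\[
\mu=\operatorname{length}(A/TA)=\sum_v v(T)\,[\kappa(v):\kappa_0],
\]
where $v$ runs over the discrete valuations of $L$ which dominate $A$. Hence for some $v$ both $v(T)$ and $[\kappa(v):\kappa_0]$ are odd.

Since $q_0$ is irreducible and changes sign, $\kappa_0$ is real (\cite[Theorem 4.5.1]{BCR}). So its odd degree extension $\kappa(v)$ is real. By (\ref{NL}), $f$ and $g$ are units at $v$, and the residue of $g$ is not a square in $\kappa(v)$. Thus $\langle-1,(1-T)g\rangle$ has anisotropic residue form and $v(Tf)$ is odd.

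Over $L$, the equation of the hyperplane reduces to the nontrivial equation $C_1z_1+C_3z_3=0$. By (\ref{wall}), this hyperplane is definite at some ordering of $L$. By (\ref{lift}), applied to $\R[x,T]_{(q)}$, the hyperplane $W$ is definite at some ordering of $F'$. Now (\ref{hyperplane}) applies.
\end{proof}

For the second example, put
\[
t_1=1,\qquad t_2=1+X^2,\qquad t_3=3,\qquad t_4=3(1+Y^2).
\]
Choose four distinct rational numbers $a_{kl}$, for $k\in\{1,2\}$ and $l\in\{3,4\}$. Given $k$ and $l$, define $i$ and $j$ by $\{i,k\}=\{1,2\}$ and $\{j,l\}=\{3,4\}$. By the Chinese remainder theorem, there are $b_1,\dots,b_4\in\Q[T]$ with $b_1+b_2+b_3+b_4=0$ such that, for all $k$ and $l$,
\begin{equation}\label{jets}
b_k\equiv b_l\equiv T-a_{kl},\quad b_i\equiv1-2(T-a_{kl}),\quad b_j\equiv-1\pmod{(T-a_{kl})^2}.
\end{equation}

\begin{prop}\label{Q3}
The form $\varphi=\langle b_1t_1,b_2t_2,b_3t_3,b_4t_4\rangle$ is a minimal weakly isotropic form over $F=\Q(X,Y,T)$.
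\end{prop}

\begin{proof}
The $t_\nu^{-1}$ are sums of squares and $\sum b_\nu=0$. So $\varphi$ is weakly isotropic.

Let $K=\Q(T)$ and $S=\PP^1_K\times\PP^1_K$, with coordinates $(x_0:x_1)$ and $(y_0:y_1)$. Then $F=K(S)$. Put $\cL_1=\cL_3=\OO$, $\cL_2=\OO(1,0)$ and $\cL_4=\OO(0,1)$. Consider the sections
\[
\tau_1=1,\qquad\tau_2=x_0^2+x_1^2,\qquad\tau_3=3,\qquad\tau_4=3(y_0^2+y_1^2)
\]
of the bundles $\cL_\nu^{2}$. The quadratic form $\sum b_\nu\tau_\nu z_\nu^2$ on $\mathcal E=\bigoplus\cL_\nu^{-1}$ has generic fibre $\varphi$.

Let $W\subset F^4$ be a hyperplane. After a sequence of blowups $\widetilde S\to S$, it extends to the kernel of a surjection from $\mathcal E$ to a line bundle $\cM$ on $\widetilde S$. This surjection has components $\gamma_\nu\in H^0(\widetilde S,\cM\otimes\cL_\nu)$. Write $M$ and $L_\nu$ for the divisor classes of $\cM$ and $\cL_\nu$. Intersection numbers over $K$ satisfy
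\[
\sum_{k=1,2}\ \sum_{l=3,4}(M+L_k)\cdot(M+L_l)=(2M+L_2)\cdot(2M+L_4)\equiv1\pmod 2 .
\]
Choose $k$ and $l$ such that $(M+L_k)\cdot(M+L_l)$ is odd. This number is the degree of a zero-cycle supported on $\{\gamma_k=\gamma_l=0\}$, namely the localized top Chern class of the section $(\gamma_k,\gamma_l)$ (\cite[\S14.1]{Fu}). Hence $\gamma_k$ and $\gamma_l$ vanish at a closed point $\xi\in\widetilde S$ whose residue field $L$ has odd degree over $K$.

Put $\pi=T-a_{kl}$. Since $[L:K]$ is odd, $L$ has a discrete valuation $v$ above $\pi$ with odd ramification index and odd residue degree. Its residue field $\kappa$ is a number field of odd degree, so it is real. Write the image of $\xi$ in $S$ as $((x_0:x_1),(y_0:y_1))$, with coordinates in the valuation ring and with a unit in each pair. This trivializes the fibre of $\mathcal E$ at $\xi$, and the form on this fibre is $\langle b_1\tau_1,\dots,b_4\tau_4\rangle$. Since $\kappa$ is real, the $\tau_\nu$ are units. Their residues are sums of squares.

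By \eqref{jets}, $b_k/\pi$ and $b_l/\pi$ are units with residue $1$, and $\langle b_i\tau_i,b_j\tau_j\rangle$ has residue form $\langle\bar\tau_i,-\bar\tau_j\rangle$. Both $\bar\tau_i$ and $\bar\tau_j/3$ are nonzero sums of two squares. If this residue form were isotropic, then $3$ would be a sum of two squares in $\kappa$. This is impossible by Springer's theorem, since $\langle1,1,-3\rangle$ is anisotropic over $\Q$.

The fibre of the hyperplane at $\xi$ has an equation which involves only $z_i$ and $z_j$. By (\ref{wall}), it is definite at some ordering of $L$. By (\ref{lift}), applied to $\OO_{\widetilde S,\xi}$, the hyperplane $W$ is definite at some ordering of $F$. Now (\ref{hyperplane}) applies.
\end{proof}

\section{Main theorems}\label{main}

We can now deduce the results stated in the introduction.

\begin{theorem}\label{main1}
Let $d\ge1$ and $k=\Q$ or $\R$. Let $F$ be a real field of transcendence degree at most $d$ over $k$. Then $w(F)\le d+1$.
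\end{theorem}

\begin{proof}
Let $\varphi$ be a minimal weakly isotropic form on $V=F^n$. We may assume that $n\ge3$. Choose $v_1,\dots,v_N\in V$, not all zero, with $\sum\varphi(v_i)=0$. By (\ref{hyperplane}), no proper subspace of $V$ is weakly isotropic. This remains true over the subfield generated over $k$ by the coefficients of $\varphi$ and the coordinates of the $v_i$. So we may assume that $F$ is finitely generated over $k$.

The $v_i$ span a weakly isotropic subspace, so they span $V$. Hence their Gram matrix $G$ has rank $n\ge3$. It has trace zero. Choose a smooth projective model $X$ of $F$ over $k$ on which the entries of $G$ define a morphism to a projective space. Let $Y$ be as in (\ref{compress}), and put
\[
w_l=\sum_iY_{il}\,v_i\qquad(1\le l\le d+1).
\]
The Gram matrix of the $w_l$ is $H=Y^\tp GY$, which is nonzero. Let $z_1,\dots,z_s\in F^{d+1}$ be as in (\ref{local-global}). The vectors $\sum_l(z_j)_l\,w_l$, for $1\le j\le s$, span the same nonzero subspace $W$ as the $w_l$. The values of $\varphi$ on them add up to zero. So $W$ is weakly isotropic. Hence $W=V$ and $n\le d+1$.
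\end{proof}

\begin{cor}\label{curves}
Let $F$ be a real field of transcendence degree $1$ over $\Q$. Then every torsion form over $F$ is strongly balanced.
\end{cor}

\begin{proof}
A torsion form of positive dimension is weakly isotropic. By (\ref{main1}), it has a binary weakly isotropic subform. This subform is isometric to $a\langle1,-t\rangle$ with $t$ a sum of squares, so it is torsion. Its orthogonal complement is then torsion too, and we conclude by induction on the dimension.
\end{proof}

\begin{theorem}\label{main2}
For every $n$ with $2\le n\le\infty$ there is a real field $F$ with $w(F)=p(F)=n$.
\end{theorem}

\begin{proof}
For $n=2$, take the rational function field in one variable over $\R$. It has Pythagoras number $2$, and (\ref{wp}) applies.

Let $3\le n<\infty$. By (\ref{sphere}), there is an obstructed pair $(X,G)$ with $G$ of size $n$. Let $F_0=\R(X)$. By a \emph{finite stage} we mean a field $F_j$ at the end of a chain $F_0\subset F_1\subset\dots\subset F_j$ with $F_{i+1}\simeq F_i\{s_i\}$ over $F_i$, where $s_i$ is a nonzero sum of squares in $F_i$. By (\ref{quadric}) and (\ref{minimal}), every finite stage is real, and over it $\varphi_G$ has no weakly isotropic hyperplane.

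Call an extension $E/F_0$ \emph{admissible} if every finite subset of $E$ lies in a subfield which is a finite stage. A directed union of admissible extensions is admissible. If $E$ is admissible and $s=\sum f_i^2\ne0$ in $E$, then $E\{s\}=E(z_1,\dots,z_n)$ is admissible. Indeed, any finite subset of it lies in $F_j(z_1,\dots,z_n)\simeq F_j\{s\}$ for some finite stage $F_j\subset E$ which contains the $f_i$.

By transfinite induction, every admissible $E$ has an admissible extension $E^+$ in which all sums of squares of $E$ are sums of $n$ squares. Let $F$ be the union of the chain $F_0\subset F_0^+\subset F_0^{++}\subset\cdots$. Then $F$ is admissible, hence real, and $p(F)\le n$. A weakly isotropic hyperplane for $\varphi_G$ over $F$ would already be defined and weakly isotropic over a finite stage. So there is none. By (\ref{hyperplane}) and (\ref{wp}),
\[
n\le w(F)\le\max(2,p(F))\le n.
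\]
Since $n\ge3$, we get $w(F)=p(F)=n$.

For $n=\infty$, take $F=\R(X_1,X_2,\dots)$. For each $a\geq 1$, (\ref{power}) gives a weakly isotropic form of dimension $2^a$ over $\R(X_1,\dots,X_{2^a})$. By (\ref{blowup}) and (\ref{minimal}), it has no weakly isotropic hyperplane over $\R(X_1,\dots,X_d)$ for any $d\ge2^a$. So it is minimal over $F$. Hence $w(F)=\infty$, and $p(F)=\infty$ by (\ref{wp}).
\end{proof}

\begin{theorem}\label{main3}
i) For every subfield $k$ of $\R$ and every $d\ge1$, we have
\[
w(k(X_1,\dots,X_d))\ge2^{\lfloor\log_2d\rfloor}.
\]
ii) $w(\R(X,Y,T))\ge3$.\\
iii) $w(\Q(X,Y,T))=4$.
\end{theorem}

\begin{proof}
For i), we may assume that $a=\lfloor\log_2d\rfloor\ge1$. The form of dimension $2^a$ given by (\ref{power}) is defined and weakly isotropic over $\Q(X_1,\dots,X_{2^a})$. By (\ref{blowup}) and (\ref{minimal}), it has no weakly isotropic hyperplane over $\R(X_1,\dots,X_d)$. So it has none over $k(X_1,\dots,X_d)$, and (\ref{hyperplane}) applies. Part ii) follows from (\ref{R3}). Part iii) follows from (\ref{Q3}) and (\ref{main1}).
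\end{proof}

\begin{cor}\label{rational}
All torsion forms over $\R(X_1,\dots,X_d)$ are strongly balanced if and only if $d\le2$. The field $F=\R(X,Y,T)$ satisfies $w(F)\ge3$, although $I^4F$ is torsion free.
\end{cor}

\begin{proof}
Let $F=\R(X_1,\dots,X_d)$. The field $F(\sqrt{-1})$ is $C_d$, so $I^{d+1}F(\sqrt{-1})=0$. This implies that $I^{d+1}F$ is torsion free (\cite[\S35]{EKM}). For $d\le2$ it follows that $w(F)=2$ (\cite[Theorem 3.5]{Be}). For $d\ge3$ we have $w(F)\ge3$ by (\ref{main3}). It remains to recall that $w(F)=2$ if and only if all torsion forms over $F$ are strongly balanced (\cite[Corollary 2.5]{AB}).
\end{proof}

\end{document}
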